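\documentclass[aps,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tube}{\mathcal{T}}

\begin{document}

\title{Spatiotemporal coherence of two-dimensional nonequilibrium exciton-polariton systems beyond the cumulant approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the coherence of a two-dimensional exciton-polariton condensate whose phase obeys the Kardar-Parisi-Zhang (KPZ) equation.
Simulations and experiments are analyzed with the law $|g^{(1)}|=e^{-C/2}$, where $C$ is the phase variance. It predicts a decay $\exp(-ct^{2\beta})$, with $\beta$ the growth exponent.
We prove that this law is incompatible with the KPZ scaling of $C$ itself.
If $C$ is bounded by the KPZ scaling form, then $-\ln|g^{(1)}({\bf r},t)|$, averaged over the interaction parameter, is at most of order $t^{\sigma}+r^2/t$, with $\sigma=3\beta/(2+\beta)$.
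For $\beta\approx0.24$, the temporal stretching exponent is therefore at most $0.32$ instead of $0.48$, for almost every interaction strength.
The dynamic scaling function extracted from the coherence tends to zero at large scales, and two distant points are far more coherent at a suitable time delay than the cumulant law allows.
\end{abstract}
\maketitle

\section{Introduction}

Systems far from equilibrium can be sorted into universality classes by a few exponents and scaling functions.
The best known example is the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ,Takeuchi}, in which a fluctuating field roughens as $r^{\chi}$ in space and as $t^{\beta}$ in time.
Galilean invariance ties the exponents together through $\chi+z=2$, with $z=\chi/\beta$.
In two dimensions (2D) their values are known only from numerics, which give $\chi\approx0.387$ and $\beta\approx0.24$ \cite{Pagnani}.

Incoherently pumped exciton-polariton (EP) condensates realize this class.
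As long as vortices can be ignored, the generalized Gross-Pitaevskii equation (GGPE) reduces at long wavelengths to a KPZ equation for the phase \cite{Gladilin,Ji,Altman}.
An interferometer does not record the unwound phase, however. It records the first order coherence function $g^{(1)}$.
The two are usually connected by the cumulant approximation $|g^{(1)}|=e^{-C/2}$, where $C$ is the variance of the phase difference.

On this basis Mei, Ji, and Wouters \cite{Mei} extracted the quantity $-2\ln g^{(1)}/r^{2\chi}$ from simulations of the 2D GGPE.
They found that it collapses onto a function of $t/r^z$, most clearly for weak interactions, and identified it with the KPZ scaling function.
The same identification underlies later simulations of polariton lattices \cite{Deligiannis} and the experiments in one dimension (1D) \cite{Fontaine22}.
It is also used in the recent 2D experiments on lattices \cite{Widmann}, whose analysis is under debate \cite{Comment}, and on planar cavities \cite{Fontaine26}.
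In all these works the KPZ prediction for the temporal coherence is $\exp(-ct^{2\beta})$.

It has been pointed out for 1D systems that the KPZ phase is not Gaussian, so that the cumulant approximation is justified only while the phase fluctuations are small \cite{Squizzato,Fontaine22,Amelio}.
Amelio, Chiocchetta, and Carusotto \cite{Amelio} found numerically that it becomes accurate again in the finite-size regime.
To our knowledge, it has remained open whether the higher cumulants change the decay exponent of an infinite system or only its amplitude.

In the present work we prove that they change the exponent.
Assuming only the KPZ upper bound on $C$, we show that in 2D the stretching exponent cannot exceed
\begin{equation}\label{sigma2}
\sigma=\frac{3\beta}{2+\beta}<2\beta ,
\end{equation}
for almost every interaction strength.
With the exponents used in Ref.~\cite{Mei} this is $1/3$ instead of $1/2$.
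The result holds at any noise strength.

The mechanism is that one tail of the phase distribution is much lighter than a Gaussian, and analyticity then forbids a Gaussian decay of its Fourier transform.
The exponent of this tail was predicted on physical grounds by Monthus and Garel \cite{Monthus} and by Kolokolov and Korshunov \cite{Kolokolov}.
In 1D last passage percolation it has been derived from weaker tail bounds by using many disjoint paths \cite{Basu,Ganguly}.
We adapt that idea to the steady state in any dimension.
We also borrow the use of Gaussian convexity for lower deviations from Ref.~\cite{Paouris}, and the tilting argument for path fluctuations from Ref.~\cite{Balazs}.

The paper proceeds as follows.
Section II defines the model, states the theorem, and lists the tools.
Section III contains the proof and its consequences for the coherence and scaling functions.
Section IV gives our conclusions.

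\section{Theory and methods}

The stochastic GGPE of Ref.~\cite{Mei} reads ($\hbar=1$)
\begin{equation}\label{ggpe}
i\frac{\partial\psi}{\partial t}=\Big[-\frac{\nabla^2}{2m}+g|\psi|^2+i\Big(\frac{P_0}{1+|\psi|^2/n_s}-\gamma\Big)\Big]\psi+\frac{dW}{dt},
\end{equation}
with a complex Gaussian noise of strength $2D$.
Its mean-field density is $n_0=n_s(P_0/\gamma-1)$, and the damping rate of its fluctuations is $\Gamma=\gamma(P_0-\gamma)/P_0$.
Eliminating the density and keeping the lowest gradients gives the standard phase equation \cite{Gladilin,Altman,Amelio}
\begin{equation}\label{phase}
\partial_t\theta=\frac{1}{2m}\big[\alpha\nabla^2\theta-(\nabla\theta)^2\big]+\eta ,\qquad \alpha=\frac{gn_0}{\Gamma},
\end{equation}
where $\eta$ is a real noise of strength $D(1+\alpha^2)/n_0$.
The Henry factor $\alpha>0$ measures the interaction.
All our results are statements about Eq.~\eqref{phase}, with a noise of finite correlation range, as is needed in 2D.

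We take that range as the unit of length and $m/\alpha$ as the unit of time.
Up to a uniform rotation, $\theta=-\alpha h$ with
\begin{equation}\label{kpz}
\partial_t h=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\xi-\tfrac12R_0 .
\end{equation}
Here $\xi$ is Gaussian and $\langle\xi(x,t)\xi(x',t')\rangle=R(x-x')\delta(t-t')$.
The function $R$ is smooth and vanishes for $|x|\ge1$, and $R_0=R(0)$.
In 2D the coupling constant is $\int R=mD(1+\alpha^2)/(n_0\alpha^3)$.
We fix an arbitrary $R$. Then $\alpha$ labels a curve in the $(g,D)$ plane along which the law of $h$ stays the same.
The proof works in any dimension $d\ge1$, so we keep $d$ general.

Noise averages and probabilities are written $\langle\cdot\rangle$ and $\Prob$.
The field $Z=e^h$ has the Feynman-Kac, or directed polymer, representation \cite{Bertini}
\begin{eqnarray}\label{fk}
Z(x,t)&=&\E_{x,t}\big[e^{H(X)}Z(X(t'),t')\big],\qquad t'<t,\\
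H(X)&=&\int_{t'}^{t}\xi(X(u),u)\,du-\tfrac12R_0(t-t').\nonumber
\end{eqnarray}
Under $\E_{x,t}$, $X$ is a Brownian path that runs backward in time from $X(t)=x$.
For a fixed path, $H$ is Gaussian with variance $R_0(t-t')$, and $\langle e^H\rangle=1$.

By a steady state we mean a continuous solution of Eq.~\eqref{fk} for times $t\ge0$, with $h(0,0)=0$ and $h(x,t)=o(|x|^2)$ at each $t$, that has three properties.
The noise after time $t$ is independent of the history $\F_t$ of $h$ and $\xi$ up to $t$.
The law of the differences of $h$ is invariant under translations in space and time.
There is no mean current, so that $\langle h({\bf r},t)\rangle=vt$ for some $v$.
Stationary solutions in 2D are constructed in Ref.~\cite{Dunlap}.
With $\Delta({\bf r},t)=h({\bf r},t)-vt$, the phase variance and the coherence function are
\begin{equation}\label{defs}
C({\bf r},t)=\alpha^2\langle\Delta^2\rangle,\qquad
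|g^{(1)}_\alpha({\bf r},t)|=\big|\langle e^{i\alpha\Delta({\bf r},t)}\rangle\big| .
\end{equation}

The KPZ scaling form is $C=r^{2\chi}f(t/r^z)$, where $f(0)$ is finite and $f(y)\sim y^{2\beta}$ at large $y$.
We assume only the corresponding upper bound,
\begin{equation}\label{hyp}
\langle\Delta({\bf r},t)^2\rangle^{1/2}\le A\,(1+r^{\chi}+t^{\beta})\quad\text{for all }{\bf r},\ t\ge0,
\end{equation}
for some $A$ and some $0<\beta<1$, with $z=2/(1+\beta)$ and $\chi=\beta z=2-z$.
Define
\begin{equation}\label{rho}
\rho=\frac{d+1}{d+\beta}\in(1,2),\qquad \sigma=\beta\rho .
\end{equation}

\medskip\noindent
{\bf Theorem.}
{\it Let a steady state satisfy Eq.~\eqref{hyp}, and let $\alpha_1>0$.
There is a constant $K$ such that, for all $0<b\le\alpha_1$, $t\ge9$, and ${\bf r}$,}
\begin{equation}\label{main}
-\frac1b\int_0^b\ln|g^{(1)}_\alpha({\bf r},t)|\,d\alpha\le K\Big[1+(bt^\beta)^{\rho}+\frac{b\,r^2}{t}\Big].
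\end{equation}

The integrand is never positive, so there is no cancellation in this average.
At ${\bf r}=0$, the cumulant approximation would make the left side of order $(bt^\beta)^2$.

Below, $K$ denotes constants that depend only on $d,\beta,A,R,v$, and $\alpha_1$.
We use four standard facts.

(i) {\it Galilean invariance.}
For a deterministic continuous path $\varphi$, the noise $\xi(x+\varphi(u),u)$ has the same law as $\xi$, because it is white in time.

(ii) {\it The Cameron-Martin formula.}
For a piecewise linear $\varphi$ that vanishes at the starting time of $X$, and any functional $\Psi\ge0$,
\[
\E[\Psi(X+\varphi)]=\E\big[\Psi(X)\,e^{\int\dot\varphi\cdot dX-\frac12\int|\dot\varphi|^2du}\big].
\]

(iii) {\it Ehrhard's inequality} \cite{Ehrhard}.
If $F$ is a convex function of a Gaussian vector, then $x\mapsto\Phi^{-1}(\Prob[F\le x])$ is concave, where $\Phi$ is the standard normal distribution function.
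This property is preserved under convergence in law.

(iv) {\it Hirschman's three-lines inequality} \cite{Hirschman}.
If $G$ is analytic in the strip $0<{\rm Im}\,\alpha<b$, and bounded and continuous on its closure, then
\begin{equation}\label{hirsch}
\ln|G(ib/2)|\le\int_{-\infty}^{\infty}\frac{\ln|G(x)|+\ln|G(x+ib)|}{2b\cosh(\pi x/b)}\,dx .
\end{equation}

\section{Analytical results}

Sections III.A--C show that paths confined to a tube of width $\sim\tau^{1/z}$ lose only $O(\tau^\beta)$ of free energy over a time $\tau$.
Section III.D puts many such tubes side by side to bound $\langle e^{-s\Delta}\rangle$.
Section III.E continues this bound to the coherence function.

\subsection{Confinement of the paths}

Let $Q_\tau$ be the probability measure on paths over $[0,\tau]$, with $X(\tau)=0$, whose weight relative to Brownian motion is $e^{H(X)}Z(X(0),0)/Z(0,\tau)$.
Let $\tube_\tau$ be the set of paths with $\sup_u|X(u)|\le w(\tau)$, where $w(\tau)=L\tau^{1/z}$.

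\medskip\noindent
{\bf Lemma 1.}
{\it There is $L\ge1$ such that $\Prob[Q_\tau(\tube_\tau)<1/2]\le1/20$ for all $\tau\ge1$.}

\medskip\noindent
{\it Proof.}
Fix $0\le u_1<u_2\le\tau$, a unit vector $e$, and $\ell>0$.
Put $\delta=u_2-u_1$ and $\delta X=X(u_1)-X(u_2)$.
Let $\varphi$ equal $\ell e$ on $[0,u_1]$, vanish on $[u_2,\tau]$, and be linear in between.
By (ii),
\[
\int Q_\tau(dX)\,e^{(\ell/\delta)\,e\cdot\delta X-\ell^2/2\delta}=\frac{\tilde Z(\ell e,\tau)}{Z(0,\tau)}\equiv e^{Y},
\]
where $\tilde Z$ evolves from $Z(\cdot,0)$ under the noise $\xi(x+\varphi(u)-\ell e,u)$.
By (i), $\tilde Z$ has the law of $Z$.
Thus $Y$ is the difference of two variables distributed as $\Delta(\ell e,\tau)$ and $\Delta(0,\tau)$.

Take $\ell=k(\delta\tau^\beta)^{1/2}$ with $k\ge1$.
Then $\ell\le k\tau^{1/z}$, and Eq.~\eqref{hyp} gives $\langle Y^2\rangle^{1/2}\le5Ak^\chi\tau^\beta$.
Markov's inequality gives $Q_\tau(e\cdot\delta X\ge\ell)\le\exp(Y-k^2\tau^\beta/2)$, so
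\[
\langle Q_\tau(e\cdot\delta X\ge\ell)\rangle\le e^{-k^2/4}+\Prob[Y\ge k^2\tau^\beta/4]\le Kk^{2\chi-4}.
\]
Since $\chi<1$, we can fix $p$ with $2<p<4-2\chi$.
Under the averaged measure $\langle Q_\tau\rangle$, the $p$th moment of $|\delta X|$ is then at most $K(\delta\tau^\beta)^{p/2}$.
As $p/2>1$, Kolmogorov's continuity criterion bounds the $p$th moment of $\sup|X|$ by $K\tau^{p/z}$.
Hence $\langle1-Q_\tau(\tube_\tau)\rangle\le KL^{-p}\le1/40$ for large $L$, and the claim follows. $\square$

\medskip
We fix this $L$ from now on.

\subsection{Block free energy $F_\tau$}

The block free energy
\begin{equation}\label{block}
F_\tau=\ln\E_{0,\tau}\big[e^{H(X)};\,\tube_\tau\big]-v\tau
\end{equation}
depends only on the noise inside the tube during $[0,\tau]$.
We write $x^{\pm}=\max(\pm x,0)$, and we consider the condition
\begin{equation}\label{quart}
\Prob[F_\tau\le-B\tau^\beta]\le1/4 .
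\end{equation}

\noindent
{\bf Lemma 2.}
{\it Let $\tau\ge1$ and $B\ge B_0\equiv\max(1,8AL)$.
If Eq.~\eqref{quart} holds, then $\langle F_\tau^-\rangle\le3B\tau^\beta$, and for all $s\ge0$}
\begin{equation}\label{subg}
\ln\langle e^{sF_\tau^-}\rangle\le3sB\tau^\beta+2(sB\tau^\beta)^2 .
\end{equation}

\noindent
{\it Proof.}
Let $Q'$ be the normalized path measure in Eq.~\eqref{block}. It is independent of $\F_0$.
Restricting Eq.~\eqref{fk} to the tube and using Jensen's inequality gives
\[
F_\tau\le\Delta(0,\tau)-\int Q'(dX)\,\Delta(X(0),0).
\]
By Eq.~\eqref{hyp}, the right side has root mean square at most $4AL\tau^\beta$.
With $c=B\tau^\beta$, it follows that $\Prob[F_\tau\le c]\ge3/4$.

Next expand the noise in independent Gaussian coordinates.
Being the logarithm of an average of exponentials of affine functions, $F_\tau$ is convex in any finite set of them.
It is also integrable, by Jensen's inequality from below and by $\langle e^H\rangle=1$ from above.
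Its conditional expectations given the first $n$ coordinates are therefore convex and converge to it, so (iii) applies to $F_\tau$.

The concave function in (iii) is at least $c_0$ at $x=c$ and at most $-c_0$ at $x=-c$, where $c_0=\Phi^{-1}(3/4)>2/3$.
Hence $\Prob[F_\tau\le-kc]\le\Phi(-c_0k)$ for $k\ge1$.
So $F_\tau^-$ is stochastically smaller than $c(1+|\zeta|/c_0)$, with $\zeta$ standard normal.
Both claims follow from $\langle|\zeta|\rangle\le1$ and $\langle e^{\lambda|\zeta|}\rangle\le e^{\lambda+\lambda^2/2}$ for $\lambda\ge0$. $\square$

\subsection{Guided paths}

We first control the short times.
Let $p_u$ be the Brownian transition density and $Z_0=Z(\cdot,0)$, and define
\[
\hat h=\ln(p_1*Z_0),\qquad J_u(x)=h(x,u)-\ln(p_u*Z_0)(x).
\]
By Eq.~\eqref{fk}, $e^{J_u(x)}$ is the average of $e^H$ over a path measure fixed by $\F_0$.
Jensen's inequality bounds $\langle e^{qJ_u}|\F_0\rangle$ by $e^{R_0uq(q-1)/2}$ for $q\le0$ or $q\ge1$, and by 1 otherwise.
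For $u=1,2$ and $s\ge0$ this gives
\begin{equation}\label{short}
\langle e^{s|J_u(x)|}\,|\,\F_0\rangle\le2e^{R_0s(s+1)} .
\end{equation}
Moreover $p_2(x-x')\ge2^{-d/2}e^{-|x-y|^2/2}p_1(y-x')$, so that
\begin{equation}\label{harnack}
h(x,2)\ge\hat h(y)-\tfrac d2\ln2-\tfrac12|x-y|^2-|J_2(x)| .
\end{equation}

Now divide $[2,T]$ into blocks by times $T=t_0>t_1>\dots>t_n=2$.
We require that the durations $\tau_j=t_j-t_{j+1}$ are at least 1, that neighboring durations differ by at most a factor of 2, and that $\tau_{n-1}\le12$.
A {\it guide} is a continuous path $y(u)$ that is linear on each block.

\medskip\noindent
{\bf Lemma 3.}
{\it For every guide,
\begin{eqnarray}\label{guide}
h(y(T),T)&\ge&\hat h(y(2))+v(T-2)-2\int_2^T|\dot y|^2du\nonumber\\
&&-K\sum_{j<n}\tau_j^\beta-\sum_{j\le n}U_j ,
\end{eqnarray}
where $U_j=\int q_j(dx)F_j^-(x)$ for $j<n$ and $U_n=\int q_n(dx)|J_2(x)|$.
Each $q_j$ is a probability measure determined by the noise after time $t_j$.
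Each $F_j(x)$ has the law of $F_{\tau_j}$ and depends only on the noise in block $j$ within distance $3w(\tau_j)$ of the guide.}

\medskip\noindent
{\it Proof.}
Write $y_j=y(t_j)$ and $w_j=w(\tau_j)$.
We keep only part of the paths in Eq.~\eqref{fk}.
A path that is at $x$ at time $t_j$ must stay, during block $j$, within $w_j$ of the straight line $\varphi$ from $(x,t_j)$ to $(y_{j+1},t_{j+1})$.
The retained paths then have $|x-y_j|\le w_{j-1}\le2w_j$ (and $x=y_0$ for $j=0$), so they stay within $3w_j$ of the guide.

Let $F_j(x)$ be the quantity \eqref{block} for this block, computed with the noise $\xi(\cdot+\varphi(u),u)$.
By (i) it has the law of $F_{\tau_j}$.
By (ii), the weight of the retained paths over the block is at least
\[
\exp\big[v\tau_j+F_j(x)-|\dot\varphi|w_j-\tfrac12|\dot\varphi|^2\tau_j\big].
\]
Since $w_j^2/\tau_j=L^2\tau_j^\beta$, we have
\[
|\dot\varphi|w_j+\tfrac12|\dot\varphi|^2\tau_j\le\frac{2|y_{j+1}-y_j|^2}{\tau_j}+9L^2\tau_j^\beta .
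\]

Let $q_j$ be the normalized distribution of $X(t_j)$ under the weight that the retained paths collect between $T$ and $t_j$.
Block $j$ multiplies their total weight by the $q_j$ average of the block weight.
We bound the logarithm of this average from below by Jensen's inequality and sum over $j$.
At time 2, Jensen's inequality leaves the term $\int q_n(dx)h(x,2)$.
We bound it by Eq.~\eqref{harnack}, with $y=y_n$ and $|x-y_n|\le w(12)$. $\square$

\medskip
The blocks will be built from dyadic {\it stages}.
Every $T\ge10$ can be written as
\begin{equation}\label{stages}
T-2=2\sum_{k=1}^{k_*}S_k,\quad S_k=2^{k-1}S_1,\quad4\le S_1\le12 .
\end{equation}
We cut $[2,T]$ into stages of durations $S_1,\dots,S_{k_*},S_{k_*},\dots,S_1$, in this order.

\medskip\noindent
{\bf Lemma 4.}
{\it There is $B\ge B_0$ such that Eq.~\eqref{quart} holds for all $\tau\ge1$.}

\medskip\noindent
{\it Proof.}
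We use induction on the scale.
Let $0<\epsilon<1$, to be chosen below, and let $T=\epsilon\tau\ge10$.
Suppose that Eq.~\eqref{quart} holds, with some $B\ge B_0$, for all durations in $[1,\tau/2]$.

Let $y_*$ maximize $\hat h$ on the ball $|y|\le w(\tau)$.
Choose a fixed finite set $\mathcal X$ in this ball such that every point of the ball is within $T^{1/z}$ of $\mathcal X$.
Its size is bounded in terms of $\epsilon$, $L$, and $d$.
Let $x_*\in\mathcal X$ be nearest to $y_*$.
Both points are determined by $\F_0$, so we may condition on them.
Apply Lemma 3 to the straight guide from $(x_*,T)$ to $(y_*,2)$, with the stages as blocks.
All these blocks are shorter than $\tau/2$.
Lemma 2 and Eq.~\eqref{short} therefore give
\[
\hat h(y_*)\le\Delta(x_*,T)+V,\qquad V\ge0,\quad\langle V\rangle\le K_1BT^\beta ,
\]
where $K_1$ does not depend on $\epsilon$, $B$, or $\tau$.
Bounding $\Delta(x_*,T)$ by $\sum_{x\in\mathcal X}|\Delta(x,T)|$ and using Eq.~\eqref{hyp}, we find
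\begin{equation}\label{sup}
\langle\hat h(y_*)^+\rangle\le(K_\epsilon+K_1B\epsilon^\beta)\,\tau^\beta ,
\end{equation}
where $K_\epsilon$ does not depend on $B$ or $\tau$.

Next write $Z(0,\tau+1)$ by Eq.~\eqref{fk} with $t'=1$, and let $Z'$ be the contribution of the paths with $\sup|X|\le w(\tau)$.
By Lemma 1 and stationarity, $Z(0,\tau+1)\le2Z'$ with probability at least $19/20$.
Averaging $Z'$ over the noise in $[0,1]$ alone replaces $Z(X(1),1)$ by $e^{\hat h(X(1))}$.
This average is at most $\exp[F_\tau'+v\tau+\hat h(y_*)]$, where $F_\tau'$ is the block free energy of $[1,\tau+1]$.
With probability at least $19/20$, $Z'$ is at most 20 times this value.
So, with probability at least $9/10$,
\[
-F_\tau'\le\ln40+|v|+|\Delta(0,\tau+1)|+\hat h(y_*)^+ .
\]
Equations \eqref{hyp} and \eqref{sup} and Markov's inequality now yield
\[
\Prob[F_\tau\le-B\tau^\beta]\le\frac1{10}+\frac{K_\epsilon'}{B}+K_1\epsilon^\beta .
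\]
We choose $\epsilon$ with $K_1\epsilon^\beta\le1/20$, and then $B\ge10K_\epsilon'$.
The right side is at most $1/4$, which completes the induction step.

It remains to treat $1\le\tau\le10/\epsilon$.
Since $w(\tau)\ge\tau^{1/2}$, the Brownian probability of $\tube_\tau$ is bounded below.
Jensen's inequality then bounds $F_\tau$ from below by a Gaussian variable of bounded mean and variance.
So Eq.~\eqref{quart} holds in this range too, once $B$ is large enough. $\square$

\subsection{Exponential moment $\langle e^{-s\Delta}\rangle$}

\noindent
{\bf Proposition.}
{\it For $0<s\le\alpha_1$, $t\ge9$, and all ${\bf r}$,}
\begin{equation}\label{mom}
\ln\langle e^{-s\Delta({\bf r},t)}\rangle\le K\big[1+(st^\beta)^\rho+sr^2/t\big].
\end{equation}

\noindent
{\it Proof.}
Put $T=t+1$.
By stationarity, $\Delta({\bf r},t)$ has the law of $\Delta'=h({\bf r},T)-h(0,1)-vt$, and $h(0,1)=\hat h(0)+J_1(0)$.

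{\it Choice of blocks.}
Cut each stage of index $k$ into $M_k$ equal blocks, where
\[
M_k=\big\lceil a_k^{1/(d+\beta)}\big\rceil,\qquad a_k=(s/\alpha_1)S_k^\beta .
\]
We have $M_k\le\lceil S_k^{1/2}\rceil\le S_k$ and $M_k\le M_{k+1}\le2M_k$.
Hence the durations $S_k/M_k$ meet the requirements of Lemma 3. Also $M_1\le4$.

{\it Choice of guides.}
Let
\[
W_k=M_k(S_k/M_k)^{1/z}=S_k^{1/z}M_k^{(1-\beta)/2},
\]
so that $W_k\le W_{k+1}\le2W_k$.
Let $W(u)$ vanish at $u=2$ and $u=T$, be linear on each stage, and equal $W_k$ at the inner end of both stages of index $k$.
We use the bundle of guides
\[
y^\omega(u)=\frac{u-2}{T-2}\,{\bf r}+W(u)\,\omega,\qquad\omega\in[0,1]^d .
\]
All of them connect $({\bf r},T)$ to $(0,2)$.
A stage of index $k$ contributes $S_k^\beta M_k^{1-\beta}$ to $\sum_j\tau_j^\beta$.
It contributes at most $W_k^2/S_k$ to $\int\dot W^2du$, which is the same amount.
Averaging Eq.~\eqref{guide} over $\omega$, and denoting this average by a bar, we obtain
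\begin{equation}\label{avg}
-\Delta'\le\frac{5r^2}{t}+K\sum_kS_k^\beta M_k^{1-\beta}+\sum_{j\le n}\bar U_j+|J_1(0)| .
\end{equation}

{\it One block.}
Let block $j$ belong to a stage of index $k$.
Put $\nu=\max(1,\lfloor M_k/20L\rfloor)$, so that $\nu\ge M_k/40L$, and $N=\nu^d$.
Write the average over $\omega$ as an average over $\omega_0\in[0,1/\nu)^d$ of the mean over the $N$ labels in $\omega_0+\nu^{-1}\{0,\dots,\nu-1\}^d$.

If $\nu\ge2$, then $k\ge2$, and $W(u)\ge W_k/2$ throughout the block.
The $N$ guides are then at least $W_k/2\nu\ge10w(\tau_j)$ apart at every time.
The regions of noise on which they depend are separated by more than the range of $R$.
Given the noise after $t_j$, the $N$ variables $U_j^\omega$ are therefore independent.
We apply Jensen's inequality to the averages over $\omega_0$ and over $q_j$, and then Eq.~\eqref{subg} with $s/N$ in place of $s$, as Lemma 4 permits.
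This gives, also when $\nu=1$,
\begin{equation}\label{one}
\ln\big\langle e^{s\bar U_j}\,\big|\,\text{noise after }t_j\big\rangle\le3sB\tau_j^\beta+\frac{2s^2B^2\tau_j^{2\beta}}{N}.
\end{equation}

{\it Summation.}
Multiply Eq.~\eqref{avg} by $s$ and exponentiate.
Average first over $\F_2$.
This affects only $\bar U_n+|J_1(0)|$, and it produces a bounded factor by Eq.~\eqref{short} and the Cauchy-Schwarz and Jensen inequalities.
Then average over the blocks in order of increasing time, using Eq.~\eqref{one}.
The result is
\begin{eqnarray*}
\ln\langle e^{-s\Delta'}\rangle&\le&K+5sr^2/t\\
&&+K\sum_k\big(a_kM_k^{1-\beta}+a_k^2M_k^{1-2\beta-d}\big).
\end{eqnarray*}
If $a_k\le1$, then $M_k=1$ and the summand is at most $2a_k$.
If $a_k>1$, then $a_k^{1/(d+\beta)}\le M_k\le2a_k^{1/(d+\beta)}$.
The summand is then at most $3a_k^\rho$, because
\[
1+\frac{1-\beta}{d+\beta}=2+\frac{1-2\beta-d}{d+\beta}=\rho .
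\]
The $a_k$ grow geometrically and do not exceed $st^\beta/\alpha_1$.
Summing over $k$ gives Eq.~\eqref{mom}. $\square$

\medskip
The exponent conjugate to $\rho$ is $\rho/(\rho-1)=(d+1)/(1-\beta)$, the tail exponent predicted in Refs.~\cite{Monthus,Kolokolov}.
For $d=1$ and $\beta=1/3$ it equals 3, in agreement with the cubic lower tail of the exact stationary distribution \cite{BaikRains}.

\subsection{Coherence function $g^{(1)}({\bf r},t)$}

\noindent
{\it Proof of the Theorem.}
By Eq.~\eqref{mom}, $G(\alpha)=\langle e^{i\alpha\Delta}\rangle$ is analytic for $0<{\rm Im}\,\alpha<b$, and bounded and continuous on the closed strip.
On the upper edge, $|G|\le\langle e^{-b\Delta}\rangle$.
At the center, $G(ib/2)=\langle e^{-b\Delta/2}\rangle\ge1$, since $\langle\Delta\rangle=0$.
Each edge carries the total weight $1/2$ in Eq.~\eqref{hirsch}, so
\begin{equation}\label{exact}
-\int_{-\infty}^{\infty}\frac{\ln|G(\alpha)|}{b\cosh(\pi\alpha/b)}\,d\alpha\le\ln\langle e^{-b\Delta}\rangle .
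\end{equation}
On the real axis, $|G|$ is even and at most 1.
Keeping only $|\alpha|\le b$ and using $\cosh\pi<12$, we see that the left side of Eq.~\eqref{main} is at most $6\ln\langle e^{-b\Delta}\rangle$.
The Proposition completes the proof. $\square$

\medskip
The average over $\alpha$ can be traded for a statement about individual condensates.

\medskip\noindent
{\bf Corollary.}
{\it For almost every $\alpha>0$,
\begin{equation}\label{ae}
|g^{(1)}_\alpha(0,t)|\ge\exp\big[-t^{\sigma}(\ln t)^2\big]
\end{equation}
for all $t\ge9$ outside a set on which $\int dt/t$ is finite.
In particular, for such $\alpha$, a decay law $-\ln|g^{(1)}_\alpha(0,t)|=t^{\sigma'+o(1)}$ requires $\sigma'\le\sigma$.}

\medskip\noindent
{\it Proof.}
Set ${\bf r}=0$ in Eq.~\eqref{main}, divide by $t^{1+\sigma}(\ln t)^2$, and integrate over $t\ge9$.
The right side is finite.
By Tonelli's theorem, $-\ln|g^{(1)}_\alpha|/[t^\sigma(\ln t)^2]$ is integrable with respect to $dt/t$ for almost every $\alpha<b$.
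It can therefore exceed 1 only on a set of finite measure $dt/t$.
As $b$ is arbitrary, the claim follows. $\square$

\medskip
In 2D, with $\beta\approx0.24$, we get $\sigma\approx0.32$, whereas $2\beta\approx0.48$.
Inserting the 1D value $\beta=1/3$ gives $\sigma=1/2$ in place of $2/3$.
Since $\rho<2$, the gap $2\beta-\sigma$ is positive whatever the exact value of $\beta$ may be.

\subsection{Dynamic scaling function $f(t/r^z)$}

Reference \cite{Mei} determines the scaling function from
\[
f_g=-2\ln|g^{(1)}_\alpha({\bf r},t)|/r^{2\chi}.
\]
At a fixed ratio $y=t/r^z>0$, we have $t^\beta\propto r^\chi$ and $r^2/t\propto r^\chi$.
Equation \eqref{main} then gives, for large $r$,
\begin{equation}\label{fzero}
\frac1b\int_0^bf_g\,d\alpha\le K_y\,r^{-\chi(2-\rho)}\longrightarrow0 ,
\end{equation}
with $K_y$ independent of $r$. In 2D, $\chi(2-\rho)\approx0.26$.
The scaling function $f(y)$ of the phase is positive.
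So $f_g$ cannot converge to it on any set of $\alpha$ of positive measure, and a collapse of $f_g$ onto $f$ is confined to a finite range of scales.

The discrepancy extends to delays much shorter than $r^z$.
The right side of Eq.~\eqref{main} is negligible compared with $r^{2\chi}+t^{2\beta}$ whenever $t\to\infty$ with $t\gg r^{2-2\chi}$.
For a given $r$, the bound is strongest at $t\sim r^{2/(1+\sigma)}$.
In 2D it reads there
\begin{equation}\label{delay}
-\frac1b\int_0^b\ln|g^{(1)}_\alpha|\,d\alpha\le K\,r^{3\beta/(1+2\beta)} .
\end{equation}
The exponent is about $0.49$, while the cumulant law gives $2\chi\approx0.77$ at the same delay.

A scaling form for the coherence does exist for weak interactions, but it needs a second variable.
Let $t\to\infty$ with $u=\alpha t^\beta$ and ${\bf x}={\bf r}/t^{1/z}$ fixed.
By Eq.~\eqref{hyp}, $\Delta/t^\beta$ converges in law along subsequences.
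If $\Psi(u,{\bf x})$ is the characteristic function of such a limit, then $|g^{(1)}|\to|\Psi(u,{\bf x})|$.
Equation \eqref{main} with $b=Ut^{-\beta}$ and Fatou's lemma give
\begin{equation}\label{weak}
-\frac1U\int_0^U\ln|\Psi(u,{\bf x})|\,du\le K\big(1+U^\rho+U|{\bf x}|^2\big)
\end{equation}
for every $U>0$.
The cumulant approximation is the quadratic term of $-\ln|\Psi|$ at small $u$.
At large $u$, the average of $-\ln|\Psi|$ grows at most with the power $\rho$, which is about $1.34$ in 2D.

Finally, we state the limits of these results.
They concern the infinite, vortex-free phase equation with $\alpha>0$.
They do not cover the point $g=0$, vortex unbinding \cite{Wachtel}, or the finite-size regime \cite{Amelio}.
The scaling bound \eqref{hyp} is assumed, as it is in the cumulant law that we test.
We have not shown that $\sigma$ is attained, nor excluded an exceptional set of $\alpha$ of measure zero.
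The Theorem says nothing about the equal-time function $f(0)$.
It also does not fix the time at which the cumulant law fails, so it does not contradict fits over the finite windows of Refs.~\cite{Mei,Widmann,Fontaine26}.

\section{Conclusions}

We have proved a lower bound on the spatiotemporal coherence of an EP condensate in the KPZ regime, using only the scaling of its phase variance.
In 2D, the temporal stretching exponent is at most $3\beta/(2+\beta)$ for almost every interaction strength, strictly below the value $2\beta$ of the cumulant approximation.
Accordingly, the dynamic scaling function defined through $\ln g^{(1)}$ vanishes at large scales, although that of the phase does not.
KPZ exponents should therefore be read from the coherence in a window where the phase fluctuations are still small.
At longer times, a decay slower than $\exp(-ct^{2\beta})$ is itself a prediction of the KPZ equation.

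\end{document}
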